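# Heisenberg homology of surface configurations: faithfulness in genus zero and kernels at roots of unity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\rho_n$ be the action of the mapping class group of a genus $g$ surface with one boundary component on the Heisenberg homology of its $n$-point configuration space. For $n\ge2$ we prove that $\rho_n$ is faithful on every subgroup supported in genus zero. The proof shows that Lawrence representations remain faithful under positive one-variable specializations, which answers a question of Detcherry and Martel. We also prove that $\rho_1$ is not faithful for $g\ge5$, and that for $g\ge(2n-1)(n+1)$ no finite-dimensional representation of the Heisenberg group gives a faithful specialization of $\rho_n$.

## 1. Introduction

Let $\Sigma$ be a compact oriented surface of genus $g\ge1$ with one boundary component. Its Heisenberg group $\mathbb H$ is a central extension of $H_1(\Sigma)$ by an infinite cyclic group $\langle\sigma\rangle$. Blanchet, Palmer and Shaukat [BPS] defined a semilinear action $\rho_n$ of $\mathrm{Mod}(\Sigma)$ on a free $\mathbb Z[\mathbb H]$-module $\mathcal V_n$, the twisted homology of the space of $n$-point configurations.

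The subgroup $K=\ker(\mathrm{Mod}(\Sigma)\to\mathrm{Aut}\,\mathbb H)$ acts linearly on $\mathcal V_n(W)=\mathcal V_n\otimes_{\mathbb Z[\mathbb H]}W$ for every $\mathbb H$-module $W$. We write $\rho_{n,r}$ for the case $W=\mathbb Z[\mathbb H/\langle\sigma^r\rangle]$. The programme proposed in [BPS] for proving linearity has two steps: show that $\rho_n$ is faithful, then find a finite-dimensional $W$ that retains faithfulness.

### Previous results

The model is the theorem of Bigelow [Bi2] and Krammer [Kr] that the two-variable Lawrence representation of the braid group is faithful. In positive genus, [BPS] bounds $\ker\rho_n$ in terms of the Magnus kernel and the Johnson filtration. The strongest further results I know are those of Detcherry and Martel [DM, Theorems 1.4–1.6].

- If the twisted intersection pairing detects geometric intersection of arcs, then $\rho_n$ is faithful.
- For $n\ge2$, $\rho_n$ is faithful on one particular pure braid subgroup on $g$ strands. Two other pure braid subgroups, on $g$ and $2g$ strands, give Lawrence representations with dependent parameters. Their faithfulness is left open (see [DM, Remark 6.4]).
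- For $n=1$ and $g\ge6$, the pairing fails to detect intersection. No element of $\ker\rho_1$ is obtained.
- The representation $\rho_{1,2k}$ is unfaithful for $g\ge3k$. For $n\ge2$ and $g>k$ the pairing modulo $\sigma^{2k}-1$ fails to detect intersection, but no kernel element is obtained.

For general representations, Brevidelli [Br] shows that a faithful representation of $\mathrm{Mod}(\Sigma)$, $g\ge3$, has dimension greater than $g(g-1)$. This excludes no $\mathcal V_n(W)$ with $n\ge2$.

### New results

A *cut system* is a family of $g$ disjoint simple closed curves with connected complement.

**Theorem A.** Let $g\ge1$ and $n\ge2$.

1. $\rho_n$ is faithful on the stabilizer of every cut system. In particular, it is faithful on the group of mapping classes supported on any given subsurface whose components have genus zero.
2. Every nontrivial element of $\ker\rho_n$ has a pseudo-Anosov component, and all its pseudo-Anosov components have positive genus.
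3. For even $n$, the twisted pairing of two arcs in the complement of a cut system vanishes if and only if the arcs can be made disjoint.

Part 1 covers all three braid subgroups of [DM], including the one on $2g$ strands. It rests on the following strengthening of Bigelow's theorem.

**Theorem B.** Let $n\ge2$ and let $w_1,\dots,w_m$ be positive integers. Specialize the $n$-point relative Lawrence representation of the pure braid group $PB_m$ by sending the counterclockwise half twist to $-t$ and the counterclockwise loop around the $j$-th hole to $t^{w_j}$. The resulting representation over $\mathbb Z[t^{\pm1}]$ is faithful.

By Lemma 2.1, the case $w_j=2$ answers the question of [DM, Remark 6.4]. The next two theorems show that Theorem A needs both $n\ge2$ and the infinite order of $\sigma$.

**Theorem C.** For $g\ge5$, $\ker\rho_1$ contains a nonabelian free group supported on a genus-zero subsurface.

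**Theorem D.** Let $n\ge1$ and $g\ge(2n-1)(n+1)$. For every finite-dimensional complex representation $W$ of $\mathbb H$, the kernel of the action of $K$ on $\mathcal V_n(W)$ contains a nonabelian free group. So does $\ker\rho_{n,r}$ for every $r\ge1$.

More precisely, the conclusion holds for any $g\ge2$, provided that each eigenvalue $\zeta$ of $\sigma$ satisfies one of the following conditions:

- (i) $-\zeta$ has order greater than $2n$;
- (ii) $\zeta=\pm1$;
- (iii) $n\ge2$ and $g\ge(n+1)\,\mathrm{ord}(\zeta^2)$.

For $\rho_{n,r}$, the eigenvalues are all the $r$-th roots of unity.

Thus the second step of the programme of [BPS] fails for each fixed $n$ in large genus; for $n=2$ it fails for all $g\ge9$. In every genus $g\ge2$, the following are unfaithful:

- $\rho_{1,r}$ for all $r$;
- $\rho_{n,r}$ for all primes $r>n$ (large $r$ was proposed in [DM, Remark 2.12]);
- the representations $\rho_{n,2}$ with abelian coefficients, for all $n$, as was expected for $n=2$ (see [DM, §1.1]).

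I do not decide whether $\rho_n$, $n\ge2$, is faithful on all of $\mathrm{Mod}(\Sigma)$, nor whether $\mathrm{Mod}(\Sigma)$ is linear.

## 2. The local system and the pairing

### 2.1 Conventions

Fix a closed interval $\partial^-\subset\partial\Sigma$, with complement $\partial^+$. Put $Y^\circ=Y\setminus\partial^-$, and let $C_n(Y)$ be the space of unordered configurations of $n$ points in $Y$. We use the following facts from [BPS, §§1–3] and [DM, §2].

**(H1)** In $\mathbb H$ one has $[x,y]=\sigma^{\pm2\,x\cdot y}$, where $x\cdot y$ is the intersection number. There is a homomorphism $\varphi:\pi_1C_n(\Sigma)\to\mathbb H$ which lifts the total homology class of a loop and sends half twists to $\sigma$. For $n=1$ it is defined by adding a fixed boundary point. The group $\mathrm{Mod}(\Sigma)$ acts compatibly on $\mathbb H$ and fixes $\sigma$. Separating twists lie in $K$.

**(H2)** The module $\mathcal V_n=H_n^{BM}(C_n(\Sigma^\circ);\mathbb Z[\mathbb H])$ is free. A basis is given by the components of $C_n(\Gamma^\circ)$, where $\Gamma$ is the standard union of $2g$ disjoint arcs with ends in $\partial^-$, two for each handle. Homology with coefficients in $W$ is $\mathcal V_n\otimes W$.

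We take $\sigma$ to be the *counterclockwise* half twist. Since $\mathcal V_n$ is free and the action is semilinear, $\ker\rho_n\subset K$. In particular, $\ker\rho_n$ acts trivially on $H_1(\Sigma)$.

All spaces whose Borel–Moore homology we take are complements of subcomplexes in finite complexes. We may therefore use the long exact sequence of a closed subset, the Künneth formula, and invariance under proper homotopy.

### 2.2 Planar subsurfaces

Let $D\subset\mathbb C$ be a disc with $m$ holes, with $\partial^-$ on its outer boundary. Choose a point $p_j$ in the $j$-th hole. For a loop $\gamma$ in $C_n(D)$, let $\nu_j(\gamma)$ be the total winding number of its points about $p_j$. Let $b(\gamma)$ be the total number of half turns made by their $\binom n2$ differences. Put

$$\Lambda=\mathbb Z[\sigma^{\pm1},s_1^{\pm1},\dots,s_m^{\pm1}],\qquad t=-\sigma,\qquad \chi(\gamma)=\sigma^{b(\gamma)}\prod_js_j^{\nu_j(\gamma)}.$$

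The *relative Lawrence representation* is the action of $PB_m$ on $H_n^{BM}(C_n(D^\circ);\chi)$.

**Lemma 2.1.** Suppose $D$ is embedded in $\Sigma$, preserving orientation, with outer boundary $\partial\Sigma$.

1. On $\pi_1C_n(D)$, the map $\varphi$ is obtained from $\chi$ by substituting commuting elements $s_j\in\mathbb H$.
2. If a simple closed curve $c\subset D$ bounds a subsurface $F\subset\Sigma$ of genus $k$, then the product $s$ of the $s_j$ enclosed by $c$ equals $\sigma^{2k}$.

*Proof.* We may assume $n\ge2$. The group $\pi_1C_n(D)$ is generated by half twists and loops around the holes. Their images commute by (H1), which gives part 1.

For part 2, note that $s\in\langle\sigma\rangle$. Fix $n-2$ points outside $F$ and choose a nowhere zero vector field $v$ on $F$. Replacing a point $x$ by the pair $\{x,x+\epsilon v(x)\}$ gives a homomorphism $\psi:\pi_1F\to\mathbb H$. Modulo the centre, $\psi(u)$ is the square of the value of the one-point loop $u$. Since $c$ is a product of commutators in $\pi_1F$, we get $\psi(c)=s^4$.

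By Poincaré–Hopf, $v$ makes $2k-1$ turns relative to the tangent of $c=\partial F$. It therefore makes $2k$ turns in the plane containing $D$. Part 1 gives $\psi(c)=s^2\sigma^{4k}$. Hence $s=\sigma^{2k}$. ∎

In [DM] this specialization is written $s=\sigma^{-2}$ for $k=1$. The sign depends on orientation conventions and is essential below, so we have derived it with both loops counterclockwise. It agrees with the closed-surface relation $\sigma^{2(n+g-1)}=1$ recalled in [BPS, §1].

### 2.3 The pairing

Let $\alpha\subset D$ be a simple arc with ends in $\partial^-$. Let $\beta_1,\dots,\beta_n\subset D$ be disjoint simple arcs with ends in $\partial^+$, transverse to $\alpha$. The open simplex $C_n(\alpha^\circ)$ is a Borel–Moore cycle. Write

$$P(\alpha;\beta_1,\dots,\beta_n)\in\Lambda$$

for its twisted intersection number with the compact cube $\beta_1\times\dots\times\beta_n$. It depends only on the homology classes [DM, §3.1]. We write $\doteq$ for equality up to a signed monomial, which absorbs the choices of lifts and orientations. If $D\subset\Sigma$ as in Lemma 2.1, the Heisenberg pairing is the image of $P$ in $\mathbb Z[\mathbb H]$.

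Change the planar embedding by an orientation-preserving diffeomorphism so that $\alpha$ is the real diameter of the outer disc and the lower semicircle lies in $\partial^-$. This does not change $\chi$. Introduce the following notation.

- $X_i=\alpha\cap\beta_i$, and $\varepsilon(x)$ is the sign of the crossing $x$.
- For $x,x'\in X_i$, the loop $\ell(x,x')$ goes from $x$ to $x'$ along $\beta_i$ and returns along $\alpha$.
- The monomials $\mu_i(x)$ satisfy $\mu_i(x')/\mu_i(x)=\prod_js_j^{\nu_j(\ell(x,x'))}$.
- $b_{ij}(x,y)$ is a continuous branch of $\frac1\pi\arg(y-x)$ on $\beta_i\times\beta_j$. It is an integer on $X_i\times X_j$.

The standard formula for the pairing (compare [Bi2, §3.1] and [DM, §3.2]) becomes

$$P(\alpha;\beta_1,\dots,\beta_n)\doteq\sum_{x_i\in X_i}\ \prod_i\varepsilon(x_i)\mu_i(x_i)\prod_{i<j}t^{\,b_{ij}(x_i,x_j)}.\tag{1}$$

To see this, note that the simplex and the cube meet at the tuples $(x_i)$. The ratio of the deck transformations at two tuples is $\chi$ of the loop which joins them in the cube and returns in the simplex. Differences of points do not rotate in the simplex, so this gives the monomials in (1) with $\sigma$ in place of $t$. The intersection sign is $\prod\varepsilon(x_i)$ times the sign of the permutation that orders the $x_i$ along $\alpha$. Up to a global sign, the latter is $(-1)^{\sum b_{ij}}$, which turns $\sigma$ into $t$. The opposite convention for deck transformations inverts all variables and does not affect vanishing.

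**Lemma 2.2.** Let $\delta$ be an arc with ends in $\partial^+$, parallel and sufficiently close to $\partial^-$. Let $s_\alpha$ be the product of the $s_j$ for the holes between $\alpha$ and $\partial^-$. Then

$$P(\alpha;\beta_1,\dots,\beta_{n-1},\delta)\doteq(1-s_\alpha t^{n-1})\,P(\alpha;\beta_1,\dots,\beta_{n-1}),$$

where the last factor is $1$ if $n=1$.

*Proof.* The arc $\delta$ meets $\alpha$ in a point $e$ to the left of all the $X_i$ and a point $e'$ to their right. These crossings have opposite signs. Since $\beta_i$ misses the ray going left from $e$, the number $b_{in}(x_i,e)$ is independent of $x_i\in X_i$. Passing from $e$ to $e'$ along $\delta$, through the lower half plane, adds $1$ to each $b_{in}$ and multiplies $\mu_n$ by $s_\alpha$. Now apply (1). ∎

## 3. Positive weights prevent cancellation

Fix positive integers $w_j$ and specialize $s_j=t^{w_j}$. Write $P_n(\alpha,\beta)$ for the pairing of $\alpha$ with $n$ parallel copies of $\beta$.

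**Proposition 3.1.** Let $n\ge2$ be even. If $\alpha$ and $\beta$ cannot be made disjoint by an isotopy in $D$ fixing endpoints, then $P_n(\alpha,\beta)\ne0$ in $\mathbb Z[t^{\pm1}]$.

Put $\beta$ in minimal position with the diameter $\alpha$, crossing it at right angles. Then $X=\alpha\cap\beta$ is nonempty. For distinct $x,z\in X$, the loop $\ell(x,z)$ is not null-homotopic in $D$. Otherwise lifts of the two arcs to the universal cover would meet twice, giving a bigon [FM, Lemma 1.8 and §1.2.7].

Write $\mu(x)=t^{a(x)}$, so that

$$a(z)-a(x)=\sum_jw_j\,\nu_j(\ell(x,z)).$$

Parametrize $\beta$ regularly. The divided difference $(\beta(u')-\beta(u))/(u'-u)$, extended by $\beta'(u)$ on the diagonal, is continuous, symmetric and nowhere zero. Let $\pi\Theta$ be a continuous argument of it, regarded as a symmetric function on $\beta\times\beta$. For distinct $x,y\in X$,

$$\Theta(x,y)\in\mathbb Z,\qquad\Theta(x,x)\in\tfrac12+\mathbb Z,$$

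and $\Theta(x,x)$ determines $\varepsilon(x)$.

The next lemma uses the Jordan curve argument from Bigelow's Key Lemma [Bi2, §3.2]. The additional point is to retain the equality $\Theta(x,z)=\Theta(x,y)$. This lets us replace his lexicographic order by a single degree.

**Lemma 3.2.** Let $x,y\in X$ be distinct, with $\Theta(x,y)>\Theta(x,x)$. Then there is $z\in X\setminus\{x\}$ such that

$$\Theta(x,z)=\Theta(x,y)\quad\text{and}\quad a(z)>a(x).$$

*Proof.* Translate so that $x=0$. Travel along $\beta$ from $x$ towards $y$, and let $z$ be the first point with $\Theta(x,z)=\Theta(x,y)$. This value is an integer, so $z$ is real. Thus $z\in X\setminus\{x\}$.

Lift the subarc $(x,z]$ by a continuous logarithm. The imaginary part of the lift is $\pi\Theta(x,\cdot)$ plus a constant. So the lift is an embedded path of bounded height which comes from $\mathrm{Re}=-\infty$, ends at $\log z$, and before then stays strictly below $\log z$. Continue it by the horizontal ray going left from $\log z$.

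The result is a properly embedded line contained in a left half-strip. It bounds a region $\Omega$ inside that half-strip. This region lies below the ray, so its boundary is traversed counterclockwise.

The exponential extends continuously to the closed disc $\overline\Omega\cup\{\infty\}$ by sending $\infty$ to $0$. It maps the boundary to $\ell(x,z)$, and it is an orientation-preserving local homeomorphism on $\Omega$. Therefore

$$\nu_j(\ell(x,z))=\#\big(\Omega\cap\exp^{-1}(p_j)\big)\ge0.$$

If all these numbers vanished, $\ell(x,z)$ would be null-homotopic in $\mathbb C\setminus\{p_1,\dots,p_m\}$, hence in $D$. So one of them is positive. Since all $w_j>0$, we get $a(z)>a(x)$. ∎

*Proof of Proposition 3.1.* Take each parallel copy $\beta_{i+1}$ slightly to the left of $\beta_i$, and identify every $X_i$ with $X$. For $i<j$, up to an additive constant, $b_{ij}(x,y)$ equals

$$E(x,y)=\begin{cases}\Theta(x,y)-\frac12&\text{if }x\text{ precedes }y\text{ on }\beta,\\ \Theta(x,x)&\text{if }x=y,\\ \Theta(x,y)+\frac12&\text{if }x\text{ follows }y\text{ on }\beta.\end{cases}$$

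Indeed, away from the diagonal the difference vector is close to a secant of $\beta$. As $x$ overtakes $y$, it turns from the tangent direction, through the left normal, to the opposite direction.

Put $\Phi(x,y)=a(x)+a(y)+(n-1)E(x,y)$. In (1), the tuple $(x_1,\dots,x_n)$ has coefficient $\prod\varepsilon(x_i)$. Up to a constant, its degree is

$$\sum_ia(x_i)+\sum_{i<j}E(x_i,x_j)=\frac1{n-1}\sum_{i<j}\Phi(x_i,x_j).\tag{2}$$

**Claim.** If $(x,y)$ maximizes $\Phi$, then $\Phi(x,x)=\Phi(x,y)$ and $\varepsilon(x)=\varepsilon(y)$.

We may assume $x\ne y$. The maximum is then

$$M=a(x)+a(y)+(n-1)\big(\Theta(x,y)+\tfrac12\big),$$

since otherwise exchanging $x$ and $y$ would increase $\Phi$. This expression is symmetric, so name the two points so that $a(x)\ge a(y)$.

Suppose $\Theta(x,y)>\Theta(x,x)$. Lemma 3.2 gives $z$ with $\Theta(x,z)=\Theta(x,y)$ and $a(z)>a(x)\ge a(y)$. Then $\Phi(x,z)$ or $\Phi(z,x)$ exceeds $M$, a contradiction.

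Hence $\Theta(x,y)+\frac12\le\Theta(x,x)$, and so $\Phi(x,x)\ge M$. Equality must hold, which forces $a(x)=a(y)$ and $\Theta(x,x)=\Theta(x,y)+\frac12$. We can now repeat the argument with $y$ in place of $x$. It gives $\Theta(y,y)=\Theta(x,x)$, and the claim follows.

By the claim, $M$ is attained on the diagonal. So (2) is maximal exactly when $\Phi(x_i,x_j)=M$ for all $i<j$, and such tuples exist. In each of them all the signs $\varepsilon(x_i)$ agree. Since $n$ is even, each contributes $+1$ to the top coefficient, which is therefore nonzero. ∎

## 4. Proofs of Theorems A and B

**Lemma 4.1.** Let $n\ge2$ and specialize $s_j=t^{w_j}$ with all $w_j>0$. Let $f\in\mathrm{Mod}(D)$. Suppose that $P(f(\alpha);\beta_1,\dots,\beta_n)=0$ whenever $\alpha$ is disjoint from $\beta_1$. Then the pure braid determined by $f$ is trivial.

*Proof.* Let $\alpha$ and $\beta$ be disjoint. Apply the hypothesis to two parallel copies of $\beta$ and $n-2$ arcs parallel to $\partial^-$. The factors in Lemma 2.2 are nonzero, so $P_2(f(\alpha),\beta)=0$. By Proposition 3.1, $f(\alpha)$ can be made disjoint from $\beta$.

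Draw $D$ as a rectangle with its holes in a horizontal row and with $\partial^-$ as the bottom edge. Let $\alpha_j$ go from the bottom edge around the $j$-th hole. The classes $x_j=[\alpha_j]$ freely generate $\pi_1(D,\partial^-)$.

For $k\ne j$, take $\beta$ to be the arc from the top edge around the $k$-th hole. It is disjoint from $\alpha_j$, so $f(x_j)\in\langle x_i:i\ne k\rangle$. Intersecting over all $k\ne j$ gives $f(x_j)\in\langle x_j\rangle$. Since $f(x_j)$ is conjugate to $x_j$, it equals $x_j$. Artin's action on the free group is faithful, so the braid is trivial. ∎

*Proof of Theorem B.* A braid in the kernel fixes the class of every simplex $C_n(\alpha^\circ)$. This simplex misses the cube when $\alpha\cap\beta_1=\emptyset$, so Lemma 4.1 applies. ∎

*Proof of Theorem A.* Remove open annuli around a cut system $c_1,\dots,c_g$. This leaves a disc $D$ with $2g$ holes, where holes $2i-1$ and $2i$ come from $c_i$. A curve surrounding these two holes bounds a one-holed torus. By Lemma 2.1,

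$$s_{2i-1}s_{2i}=\sigma^2.$$

The classes $[c_i]$ are independent. Hence $L=\langle\sigma,s_1,\dots,s_{2g}\rangle\subset\mathbb H$ is free abelian on $\sigma,s_1,s_3,\dots,s_{2g-1}$, and there is a ring homomorphism

$$\mathbb Z[L]\to\mathbb Z[t^{\pm1}],\qquad\sigma\mapsto-t,\qquad s_j\mapsto t\ \text{ for all }j.$$

Thus, if a Heisenberg pairing of arcs in $D$ vanishes, so does the pairing with all weights equal to $1$. Proposition 3.1 now gives part 3, the converse implication being clear.

For part 1, let $f\in\ker\rho_n$ preserve the cut system. Since $f$ acts trivially on $H_1(\Sigma)$, it fixes each oriented curve $c_i$. So it has a representative supported in $D$. It fixes the classes of all simplices $C_n(\alpha^\circ)$, and Lemma 4.1 shows that its braid is trivial. Hence $f=\prod T_{c_i}^{k_i}$. The action on $H_1(\Sigma)$ forces all $k_i=0$.

Next let $Q$ be a subsurface of the interior whose components have genus zero. Choose a maximal family of disjoint curves in $\Sigma\setminus Q$ with connected complement in $\Sigma$, and cut along it to obtain $\Sigma'$. Every curve in $\Sigma'\setminus Q$ separates $\Sigma'$. So the curves of $\partial Q$ are separating and cut $\Sigma'$ into pieces of genus zero. Therefore $\Sigma'$ has genus zero, and the family is a cut system disjoint from $Q$. This finishes part 1.

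For part 2, let $1\ne f\in\ker\rho_n$. As $\mathrm{Mod}(\Sigma)$ is torsion-free, we may pass to a power that preserves each Nielsen–Thurston component and is the identity or pseudo-Anosov on it. A multitwist is supported on annuli, so by part 1 some component is pseudo-Anosov.

Suppose such a component $Q$ has genus zero, and take an essential nonperipheral curve $c\subset Q$. Then $[f,T_c]=T_{f(c)}T_c^{-1}$ is a nontrivial element of $\ker\rho_n$ supported on $Q$. This contradicts part 1. ∎

## 5. Solvable actions and the proof of Theorem C

We need a standard fact about normal subgroups; compare Long [Lo].

**Lemma 5.1.** Let $\pi$ be a nonabelian free group or a closed orientable surface group of genus at least $2$. Let $\mathrm{Inn}\,\pi\subset\mathcal G\subset\mathrm{Aut}\,\pi$. Any finite intersection of nontrivial normal subgroups of $\mathcal G$ contains a nonabelian free group.

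*Proof.* Identify $\pi$ with $\mathrm{Inn}\,\pi$. If $f(x)\ne x$, then $[f,x]=f(x)x^{-1}\ne1$. So every nontrivial normal subgroup of $\mathcal G$ meets $\pi$ nontrivially. Nontrivial normal subgroups of $\pi$ are noncyclic and contain nonabelian free groups. Two of them cannot commute, because centralizers of nontrivial elements are cyclic. Hence they intersect nontrivially. ∎

By the Birman exact sequence [FM, §4.2 and Chapter 8], the lemma applies to $PB_m$ modulo its centre for $m\ge3$. It also applies to $\mathrm{Mod}(\Sigma)/\langle T_\partial\rangle$ for $g\ge2$, where $T_\partial$ is the boundary twist.

Call a $G$-module *solvable* if some derived subgroup $G^{(d)}$ acts trivially on it. This property passes to submodules and quotients. It also passes to extensions, since the automorphisms that are trivial on a submodule and on the quotient commute.

Suppose $G$ acts on a space $Y$, and compatibly on a principal covering of $Y$, commuting with a nilpotent deck group. Fix a coefficient module for the deck group. Call $Y$ *solvable* if $H_*^{BM}(Y)$ is a solvable $G$-module. We use two rules.

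**(S1)** If $Z\subset Y$ is closed and invariant, and two of $Z$, $Y$, $Y\setminus Z$ are solvable, then so is the third.

**(S2)** If each element of $G$ is properly homotopic to the identity of $Y$, then $Y$ is solvable.

Rule (S1) follows from the long exact sequence. For (S2), lift the homotopy. Each element then acts on homology as an automorphism of the principal covering over the identity. These automorphisms form a product of subgroups of the deck group, which is nilpotent.

Below, $G$ is a group of diffeomorphisms representing elements of $K$. It acts on the $\mathbb H$-covering by the lifts that fix the base point.

*Proof of Theorem C.* Write $\Sigma$ as a disc $D$ with $g$ holes, with a one-holed torus glued into each hole. The map $\mathrm{Mod}(D)\to\mathrm{Mod}(\Sigma)$ is injective [FM, Theorem 3.18]. Its image is generated by separating twists, so it lies in $K$. Let $G$ consist of the diffeomorphisms supported in $D$ whose braid lies in the Burau kernel.

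By Lemma 2.1, every hole has monodromy $\sigma^2$. Thus $H_*^{BM}(D^\circ)=H_1(D,\partial^-;\mathbb Z[\mathbb H])$ is the unreduced Burau module with extended scalars, and $G$ acts trivially on it. The set $\Sigma\setminus D$ is fixed pointwise, so it is solvable by (S2). By (S1), some $G^{(d)}$ acts trivially on $\mathcal V_1$.

For $g\ge5$ the Burau kernel is nontrivial [Bi1]. It lies in $PB_g$, and by the determinant it meets the centre trivially. By Lemma 5.1 it contains a nonabelian free group. Hence so do the images of $G$ and $G^{(d)}$ in $\mathrm{Mod}(\Sigma)$. ∎

With the criterion of [DM], this also lowers the bound for failure of the one-point pairing from $g\ge6$ to $g\ge5$. The argument stops there, since the Burau representation of $B_4$ is faithful [BBB].

## 6. Proof of Theorem D

For a root of unity $\zeta$, put $R_\zeta=\mathbb C[\mathbb H]/(\sigma-\zeta)$ and $t=-\zeta$. Let $N_\zeta$ be the kernel of the action of $K$ on $\mathcal V_n(R_\zeta)$. Since $\mathrm{Mod}(\Sigma)$ fixes $\sigma$, it acts semilinearly on this module. So $N_\zeta$ is normal in $\mathrm{Mod}(\Sigma)$.

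**Proposition 6.1.** Let $g\ge2$. If $\zeta$ satisfies (i), (ii) or (iii), then $N_\zeta\not\subset\langle T_\partial\rangle$.

### Case (i): $t$ has order greater than $2n$

We show that a genus-one separating twist acts with finite order.

Cut off a one-holed torus $F^+$ by an arc with ends in $\partial^-$. Choose it to contain the first two arcs of $\Gamma$ and to miss the union $\Gamma'$ of the others. Let $F$ be a smaller closed copy of $F^+$ in its interior. Then $A=(F^+)^\circ\setminus F$ is a once-punctured disc with a closed boundary interval removed.

Let $\lambda\subset A$ be an open arc with ends on $\partial^-$ that surrounds $F$. Let $T$ be the twist about $\partial F$, supported between $F$ and $\lambda$. Consider the closed $T$-invariant subsets

$$Z=C_n(F\cup\lambda\cup\Gamma'^\circ)\ \subset\ Y=C_n\big((F^+\cup\Gamma')^\circ\big)\ \subset\ C_n(\Sigma^\circ).$$

By (H2), $H_n^{BM}(Y)$ surjects onto $\mathcal V_n(R_\zeta)$. We claim that $Z\subset Y$ induces an isomorphism on Borel–Moore homology.

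Filter both spaces by the number of points in $F$. By the five lemma, it suffices to treat the inclusions

$$C_k(F)\times C_m(\lambda)\times C_{n-k-m}(\Gamma'^\circ)\ \subset\ C_k(F)\times C_m(A)\times C_{n-k-m}(\Gamma'^\circ)$$

with $m\ge1$. Loops in $C_m(A)$ have scalar monodromy. A half twist gives $\zeta$. By Lemma 2.1, a circuit around $F$ and its $k$ points gives $s=t^{2+2k}$. So the local system is an external tensor product with a rank-one system on $C_m(A)$. By Künneth, we need only treat $C_m(\lambda)\subset C_m(A)$ with this system.

The group $H_*^{BM}(C_m(A))$ is one-dimensional and concentrated in degree $m$; this is a form of Bigelow's compression argument [Bi3]. Indeed, let $\eta$ be an arc from $\partial^-$ to the puncture. Then $A\setminus\eta$ is a closed half plane. For $j\ge1$, vertical translation splits off a factor $[0,\infty)$ from $C_j(A\setminus\eta)$, and this factor kills Borel–Moore homology. Filtering by the number of points on $\eta$ leaves only the cell $C_m(\eta)$.

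By Lemma 2.2, the pairing in $A$ of $C_m(\lambda)$ with $m$ arcs parallel to $\partial^-$ is a unit times

$$\prod_{i=0}^{m-1}\big(1-t^{2+2k+i}\big).$$

Since $k+m\le n$ and $m\ge1$, all these exponents lie between $2$ and $2n$. The product is therefore nonzero. So $C_m(\lambda)$ generates the homology, which proves the claim.

Thus $H_n^{BM}(Z)$ surjects onto $\mathcal V_n(R_\zeta)$. The twist $T$ fixes $Z$ pointwise. Over a component of $Z$, its lift is given by $\varphi(T(\gamma)\gamma^{-1})$, where $\gamma$ is a path from the base point to that component. This loop is null-homologous in $\Sigma$, because $\partial F$ separates. So its value is a power of $\sigma$.

Hence $T$ acts on the homology of each component by a power of $\zeta$, and $T^{\mathrm{ord}\,\zeta}\in N_\zeta$. Since $g\ge2$, this element is not a power of $T_\partial$. ∎

### Case (ii): $\zeta=\pm1$

Put $H=H_1(\Sigma)$. The Magnus representation is the action of the Torelli group on the free module $\mathcal M=H_1(\Sigma,\partial^-;\mathbb Z[H])$. For $g\ge2$ its kernel is nontrivial [Su], and indeed not finitely generated [CF]. By Lemma 5.1, its intersection with $K$ contains a nonabelian free group. Let $G$ be the group of diffeomorphisms representing this intersection. It suffices to show that $\mathcal V_n(R_\zeta)$ is a solvable $G$-module.

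Modulo $\sigma^2$, the map $\varphi$ records the total homology class and the sign of the permutation. On the ordered configuration space, the local system therefore depends only on the total homology class.

More generally, for positive integers $d_1,\dots,d_j$, give $(\Sigma^\circ)^j$ the $H$-covering defined by

$$(\gamma_1,\dots,\gamma_j)\mapsto\sum_id_i[\gamma_i].$$

The pair $(\Sigma,\partial^-)$ is homotopy equivalent to a wedge of circles relative to its vertex. By Künneth,

$$H_*^{BM}\big((\Sigma^\circ)^j;R_\zeta\big)=\mathcal M^{\otimes j}\otimes_{\mathbb Z[H^j]}R_\zeta,$$

and $G$ acts trivially on this module.

Stratify $(\Sigma^\circ)^j$ by coincidences of coordinates. The open stratum is the ordered configuration space of $j$ points. Every other stratum is an ordered configuration space of fewer points, with a covering of the same form. By induction on $j$ and (S1), all these configuration spaces are solvable. By transfer, $\mathcal V_n(R_\zeta)$ is a quotient of the homology of the ordered configuration space, so it is solvable. ∎

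### Case (iii): $n\ge2$ and $g\ge(n+1)k$, where $k=\mathrm{ord}(\zeta^2)$

We use Brunnian braids. Put $m=n+1\ge3$. Choose disjoint closed subsurfaces $F_1,\dots,F_m$, each of genus $k$ with one boundary component. Let $S\subset\Sigma$ be a disc with $m$ holes whose inner boundary curves are the $\partial F_i$. As in Section 5, $\mathrm{Mod}(S)$ embeds in $K$.

Let $G$ consist of the diffeomorphisms supported in the interior of $S$ that become isotopic to the identity, relative to the remaining boundary, when any one hole is capped by a disc.

The image of $G$ contains a nonabelian free group. To see this, let $T_{im}$ be the standard twist around holes $i$ and $m$. The twists $T_{1m},\dots,T_{m-1,m}$ generate a free group of rank $m-1\ge2$. Capping any hole sends at least one of these generators to a central element. So each capping homomorphism has nontrivial kernel on this free group, and Lemma 5.1 applies.

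It remains to show that $C_n(\Sigma^\circ)$ is solvable for $G$, using the deck group $\mathbb H/\langle\sigma^{2k}\rangle$.

Collapse some of the $F_i$ to points $q_i$. The result is again a surface. The configurations containing a given $q_i$ form a submanifold of codimension two. By Lemma 2.1, its meridian has monodromy $\sigma^{2k}=1$. Hence the covering, with its $G$-action, extends uniquely from the configurations avoiding the $q_i$ to all configurations in the collapsed surface.

For each $i$, choose one of five states:

| State | Surface | Condition on configurations |
|---|---|---|
| $O$ | keep $F_i$ | none |
| $O^+$ | keep $F_i$ | some point lies in $F_i$ |
| $U$ | delete $F_i$ | none |
| $C$ | collapse $F_i$ | none |
| $C^+$ | collapse $F_i$ | some point equals $q_i$ |

Each list of states defines a $G$-space of $n$-point configurations avoiding $\partial^-$.

Fix all states but the $i$-th. The space for $O^+$ is closed in the space for $O$, with complement the space for $U$. Likewise, the space for $C^+$ is closed in the space for $C$, with complement the space for $U$. By (S1), solvability for $O^+$, $C^+$ and $C$ implies solvability for $O$. Applying this to each index in turn, we reduce to lists with all entries in $\{O^+,C^+,C\}$.

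If no entry is $C$, the space is empty, since it would require $m>n$ points. If some entry is $C$, each element of $G$ is isotopic to the identity on the collapsed surface, by an isotopy fixing $\partial\Sigma$ and the other $F_j$ or $q_j$. Then (S2) applies. Hence the space $C_n(\Sigma^\circ)$, which corresponds to $(O,\dots,O)$, is solvable. ∎

### Conclusion of the proof

Let $W$ be a finite-dimensional complex representation of $\mathbb H$. On each composition factor, $\sigma$ acts by a scalar $\zeta$. This is a root of unity, because $\sigma^2$ is a commutator and so has determinant $1$.

Suppose each of these $\zeta$ satisfies (i), (ii) or (iii). By Proposition 6.1 and Lemma 5.1, the images of the groups $N_\zeta$ in $\mathrm{Mod}(\Sigma)/\langle T_\partial\rangle$ have a nonabelian free group in common. Since $T_\partial$ is central, commutators of lifts do not depend on the lifts. So $N=\bigcap_\zeta N_\zeta$ also contains a nonabelian free group.

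As $\mathcal V_n$ is free, a composition series of $W$ gives a filtration of $\mathcal V_n(W)$, and $N$ acts trivially on the successive quotients. Some derived subgroup of $N$ therefore acts trivially on $\mathcal V_n(W)$. That subgroup still contains a nonabelian free group.

For $\rho_{n,r}$, use the embedding $\mathbb Z[\mathbb H/\langle\sigma^r\rangle]\subset\bigoplus_{\zeta^r=1}R_\zeta$. It shows that $\bigcap_{\zeta^r=1}N_\zeta\subset\ker\rho_{n,r}$.

Finally, if $\zeta$ satisfies neither (i) nor (ii), then $3\le\mathrm{ord}(-\zeta)\le2n$. This forces $n\ge2$ and $\mathrm{ord}(\zeta^2)\le2n-1$. So (iii) holds whenever $g\ge(2n-1)(n+1)$. This proves Theorem D. ∎
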